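\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Al}{\mathcal{A}^\ell}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\begin{LARGE}
A short proof of the quasispecies theorem\\[4pt]
for a Moran model on the sharp peak landscape
\end{LARGE}

\vspace{10pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Cerf and Dalmau determined the limiting equilibrium frequencies of the Hamming classes in a Moran model on the sharp peak landscape, on both sides of the critical curve. We give a short self--contained proof of their theorem, by testing the invariant measure against four explicit kinds of functions.
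\end{abstract}

\section{Introduction}
Eigen's model \cite{Eigen} describes an infinite population of sequences which replicate with errors. When the errors are rare enough, the population gathers around the fittest sequence, called the master sequence, and forms a quasispecies. Beyond an error threshold, it spreads over the whole sequence space.

A finite population can lose the master sequence by chance, so its size matters as well. Nowak and Schuster \cite{NS} studied this effect by replacing the number of master sequences with a birth and death chain. Cerf \cite{Cerf} treated a full Moran model, with $m$ chromosomes of length $\ell$ over $\kappa$ letters, a mutation probability $q$ per locus, and a master sequence which replicates $\sigma$ times faster than the others. In the regime
\begin{equation}\label{regime}
\ell,m\to+\infty\,,\quad q\to0\,,\quad
\ell q\to a\in\,]0,+\infty[\,,\quad
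\frac m\ell\to\alpha\in[0,+\infty]\,,
\end{equation}
he showed that the equilibrium frequency of the master sequence has a positive limit above a critical curve $\alpha\phi(a)=\ln\kappa$, and vanishes below it. Cerf and Dalmau \cite{CD} then found the limiting frequency of the sequences at any given distance from the master sequence. Similar results hold for the Wright--Fisher model \cite{CerfWF,Dalmau}, and the book \cite{Book} is a general account of the subject.

The proofs in \cite{Cerf,CD} compare the time during which the master sequence persists with the time needed to discover it again. They use lumping, monotone couplings with lower and upper processes, and renewal formulas. The article \cite{CD} takes its estimates on these two times from the memoir \cite{Cerf}, and adds an induction on hitting times, one Hamming class after the other. Later, Berger \cite{Berger} sharpened the estimate on the persistence time, still relying on \cite{Cerf} for the discovery time. Berger and Cerf \cite{BC} computed exactly the mean discovery time for a single lineage of binary sequences. To our knowledge, every existing derivation of the critical curve goes through the comparison of the two times.

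The purpose of this article is to prove the theorem of \cite{CD}, critical curve included, without any of these constructions. We work with the original chain, at equilibrium, and we never look more than one step ahead. The only fact about Markov chains that we quote is the convergence of a finite irreducible aperiodic chain to its invariant measure.

Several ingredients are known. Bounding stationary expectations with test functions is a classical method, see Glynn and Zeevi \cite{GZ}. The product of birth and death ratios in section~\ref{Master} and its large deviation limit come from \cite{NS,Cerf}; here we only observe that they apply directly to the invariant measure. The generating function of section~\ref{Distribution} is computed in \cite{CD}. The function $h$ of section~\ref{Neutral} is a truncated and normalised form of the classical series for mean hitting times, which appears in \cite{BC}. The two steps that we believe to be new in this problem are proposition~\ref{classes}, which replaces the induction over the classes, and proposition~\ref{neutral}, which replaces the analysis of the discovery time.

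Section~\ref{Mainres} contains the model, the theorem and the identity on which the proof rests. Sections~\ref{Estimates} and~\ref{Neutral} establish three independent estimates, which are combined in section~\ref{Synthesis}.

\section{Main Result}\label{Mainres}
Fix an alphabet $\mathcal A$ with $\kappa\geq2$ letters and a real number $\sigma>1$. A chromosome is an element of $\Al$, and $d_H$ is the Hamming distance on $\Al$. For $q\in\,]0,1-1/\kappa[\,$, the mutation matrix is
$$M(u,v)\,=\,(1-q)^{\ell-d_H(u,v)}\Big(\frac q{\kappa-1}\Big)^{d_H(u,v)}\,,\qquad u,v\in\Al\,.$$
One chromosome $w^*$, the master sequence, has fitness $A(w^*)=\sigma$, while $A(u)=1$ for $u\neq w^*$. The Hamming class $k$ is the set of the chromosomes at distance $k$ from $w^*$.

A population is an $m$--tuple $x=(x(1),\dots,x(m))$ of chromosomes, and $x(j\leftarrow u)$ stands for $x$ with its $j$--th entry changed to $u$. Given $\lambda\geq\sigma$, the Moran model $(X_t)_{t\geq0}$ is the Markov chain which jumps from $x$ to $x(j\leftarrow u)$, for $1\leq j\leq m$ and $u\neq x(j)$, with probability
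$$\frac1{m^2\lambda}\sum_{i=1}^mA(x(i))\,M(x(i),u)\,,$$
and which otherwise stays at $x$. Let $N^K(x)$ count the chromosomes of $x$ belonging to the classes $0,\dots,K$. For $0<a<\ln\sigma$ and $k\geq0$, we put
\begin{align*}
\phi(a)\,&=\,
\frac{\displaystyle\sigma(1-e^{-a})\ln\frac{\sigma(1-e^{-a})}{\sigma-1}+\ln(\sigma e^{-a})}
{1-\sigma(1-e^{-a})}\,,\\[4pt]
\rho^*_k\,&=\,(\sigma e^{-a}-1)\frac{a^k}{k!}\sum_{i\geq1}\frac{i^k}{\sigma^i}\,.
\end{align*}
The first formula is extended by continuity if its denominator vanishes. For $a\geq\ln\sigma$ we put $\phi(a)=0$, and then $\alpha\phi(a)=0$ even if $\alpha=+\infty$.

\begin{theorem}[Cerf and Dalmau \cite{CD}]\label{main}
Let $K\geq0$ and suppose that $\alpha\phi(a)\neq\ln\kappa$. In the regime \eqref{regime},
$$\lim_{t\to\infty}E\Big(\frac1mN^K(X_t)\Big)\ \longrightarrow\
\begin{cases}
\ 0&\text{if }\ \alpha\phi(a)<\ln\kappa\,,\\
\ \rho^*_0+\cdots+\rho^*_K&\text{if }\ \alpha\phi(a)>\ln\kappa\,,
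\end{cases}$$
and in both cases
$$\lim_{t\to\infty}\mathrm{Var}\Big(\frac1mN^K(X_t)\Big)\ \longrightarrow\ 0\,.$$
\end{theorem}

From now on, limits are taken along an arbitrary sequence of parameters satisfying \eqref{regime}, and inequalities are claimed far enough along this sequence. The terms $o(\cdot)$ and $O(\cdot)$ are uniform with respect to the population, the chromosome or the index under consideration.

\subsection{Sketch of proof}
Let $p_n$ be the probability of having exactly $n$ master sequences at equilibrium. The number of master sequences is not a Markov chain, but it jumps from $n$ to $n+1$ as often as from $n+1$ to $n$. For $n\geq1$, the rates of these jumps hardly depend on the rest of the population. This determines the frequency of the master sequence when it is present, and gives
$$\frac{p_1+\cdots+p_m}{p_1}\,=\,e^{m\phi(a)+o(m)}\,.$$
The difficulty lies in the jump from $0$ to $1$, whose rate depends very much on the position of the population. We do not estimate this rate. We take a function $h$ on $\Al$ which vanishes at $w^*$ and which, elsewhere, is close to $1$ and loses on average about $\kappa^{-\ell}$ at each replication. Testing the invariant measure against the mean of $h$ over the population bounds $p_1/p_0$ from below. Testing it against the product of $h$ over the population bounds $p_1/p_0$ from above. The outcome is
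$$\frac{p_1}{p_0}\,=\,\kappa^{-\ell}e^{o(m)}\,.$$
The critical curve is obtained by multiplying these two estimates. Finally, once the frequency of the master sequence is known, the generating function of the class frequencies has an affine restoring drift, which forces it to concentrate. This last argument is the same in both phases.

\subsection{The distribution of the quasispecies}\label{Distribution}
For $r\in[0,1]$, the function
$$G_r(\zeta)\,=\,\frac{(\sigma-1)\,r\,e^{a(\zeta-1)}}{1+(\sigma-1)r-e^{a(\zeta-1)}}$$
is analytic in the disc $|\zeta|<1$, where $|e^{a(\zeta-1)}|<1$. Two values of $r$ will matter. For $r=0$, we have $G_0=0$. For $a<\ln\sigma$ and $r=\rho^*_0=(\sigma e^{-a}-1)/(\sigma-1)$, we have
\begin{equation}\label{gen}
G_{\rho^*_0}(\zeta)\,=\,\frac{(\sigma e^{-a}-1)\,e^{a\zeta}}{\sigma-e^{a\zeta}}
\,=\,(\sigma e^{-a}-1)\sum_{i\geq1}\frac{e^{ai\zeta}}{\sigma^i}
\,=\,\sum_{k\geq0}\rho^*_k\,\zeta^k\,.
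\end{equation}

\subsection{The equilibrium identity}
Since $M$ has positive entries, the chain $(X_t)_{t\geq0}$ is irreducible and aperiodic. The law of $X_t$ thus converges to the invariant probability measure $\mu$, which charges every population. We write $E_\mu$ for the expectation under $\mu$. For a function $f$ of the population, let $Lf$ be $m\lambda$ times its mean increment in one step:
$$Lf(x)\,=\,\frac1m\sum_{i,j=1}^m\ \sum_{u\in\Al}A(x(i))\,M(x(i),u)\,
\Big(f\big(x(j\leftarrow u)\big)-f(x)\Big)\,.$$
The weights in this sum will be called rates; they add up to at most $\sigma m$. The invariance of $\mu$ means that, for every $f$,
\begin{equation}\label{eq}
E_\mu(Lf)\,=\,0\,.
\end{equation}
For a function $g$ on $\Al$, we write
$$Mg(u)\,=\,\sum_{v\in\Al}M(u,v)g(v)\,,\qquad
\av g(x)\,=\,\frac1m\sum_{i=1}^mg(x(i))\,.$$
The definition of $L$ gives
\begin{equation}\label{linear}
L\av g\,=\,\av{A\cdot Mg}-\av A\av g\,.
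\end{equation}
Let $Z=N^0$ be the number of master sequences, and put
$$z\,=\,\frac Zm\,,\qquad p_n\,=\,\mu(Z=n)\,,\qquad\beta\,=\,(1-q)^\ell\,=\,e^{-a}+o(1)\,.$$
A jump changes $Z$ by at most one. The total rates of the jumps which increase $Z$ and of those which decrease $Z$ are respectively
\begin{equation}\label{rates}
\delta\,=\,(m-Z)\,(\sigma\beta z+\varepsilon)\,,\qquad
\gamma\,=\,Z\,\big(1-z+\sigma(1-\beta)z-\varepsilon\big)\,,
\end{equation}
where $\varepsilon$ accounts for the mutations towards the master sequence:
$$\varepsilon(x)\,=\,\frac1m\sum_{i\,:\,x(i)\neq w^*}M(x(i),w^*)\ \in\ [0,q]\,.$$

\section{Estimates on the invariant measure}\label{Estimates}
We first study the law of $Z$ on the event $\{Z\geq1\}$. We then show that the frequency of the master sequence determines the frequencies of all the classes.

\subsection{The master sequence}\label{Master}
Put $b=\sigma e^{-a}$, $c=\sigma(1-e^{-a})$ and, for $s,y\in[0,1]$,
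$$\psi(s)\,=\,\frac{b(1-s)}{1-s+cs}\,,\qquad
F(y)\,=\,\int_0^y\ln\psi(s)\,ds\,.$$
The function $F$ is continuous on $[0,1]$. Let $\rho=\rho^*_0$ if $a<\ln\sigma$, and $\rho=0$ otherwise.

\begin{lemma}\label{max}
The function $F$ attains its maximum only at $\rho$, and $F(\rho)=\phi(a)$. In particular, $\phi(a)>0$ when $a<\ln\sigma$.
\end{lemma}
\begin{proof}
The function $\psi$ decreases strictly from $b$ to $0$. This settles the case $b\leq1$. If $b>1$, then $\psi$ equals $1$ at the point $(b-1)/(\sigma-1)=\rho$, which is therefore the only maximiser, and $F(\rho)>F(0)=0$. For $c\neq1$,
$$F(y)\,=\,y\ln b-(1-y)\ln(1-y)+\frac{1-y+cy}{1-c}\,\ln(1-y+cy)\,.$$
Since $1-\rho+c\rho=b(1-\rho)$ and $1-\rho=c/(\sigma-1)$, we get
$$F(\rho)\,=\,\frac{\ln b+c\ln\big(c/(\sigma-1)\big)}{1-c}\,=\,\phi(a)\,.$$
The case $c=1$ follows, because $F(\rho)$ is continuous in $a$.
\end{proof}

\begin{proposition}\label{ratio}
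Uniformly over $1\leq n\leq m$, we have
$$\ln\frac{p_n}{p_1}\,=\,mF\Big(\frac nm\Big)+o(m)\,.$$
\end{proposition}
\begin{proof}
Let $1\leq k<m$ and $s=k/m$. The identity \eqref{eq} for $f=1_{\{Z\leq k\}}$ reads
$$p_k\,E_\mu(\delta\,|\,Z=k)\,=\,p_{k+1}\,E_\mu(\gamma\,|\,Z=k+1)\,.$$
By \eqref{rates}, there exists $\varepsilon_k\in[0,q]$ such that
\begin{align*}
E_\mu(\delta\,|\,Z=k)\,&=\,k\,\sigma\beta\,(1-s)\Big(1+\frac{\varepsilon_k}{\sigma\beta s}\Big)\,,\\
E_\mu(\gamma\,|\,Z=k+1)\,&=\,(k+1)\big(1-s+cs+o(1)\big)\,.
\end{align*}
We have $1-s+cs\geq\min(1,c)>0$, and $\ln(1+y)\leq\sqrt y$ for $y\geq0$. Hence
$$\ln\frac{(k+1)\,p_{k+1}}{k\,p_k}\,=\,
\ln\psi\Big(\frac km\Big)+o(1)+O\Big(\sqrt{\frac{qm}k}\,\Big)\,.$$
We sum over $1\leq k<n$. The left--hand side becomes $\ln(p_n/p_1)+\ln n$, where $\ln n=o(m)$, and the errors add up to $o(m)+O(m\sqrt q)=o(m)$. As $\psi$ is decreasing,
$$F\Big(\frac nm\Big)-F\Big(\frac1m\Big)\,\leq\,
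\frac1m\sum_{k=1}^{n-1}\ln\psi\Big(\frac km\Big)\,\leq\,F\Big(\frac{n-1}m\Big)\,,$$
and we conclude with the uniform continuity of $F$.
\end{proof}

A sum of at most $m$ positive terms equals its largest term up to a factor $e^{o(m)}$. Lemma~\ref{max} and proposition~\ref{ratio} thus have the following consequence.

\begin{corollary}\label{present}
We have $\mu(Z\geq1)=p_1\,e^{m\phi(a)+o(m)}$ and, for every $\eta>0$,
$$\mu\big(\,|z-\rho|\geq\eta\ \big|\ Z\geq1\,\big)\ \longrightarrow\ 0\,.$$
\end{corollary}

\subsection{The other Hamming classes}
For $k\geq0$, let $y_k(x)$ be the fraction of the population $x$ which lies in the class $k$.

\begin{proposition}\label{classes}
Suppose that, under $\mu$, the frequency $z$ converges in probability to a constant $r$. Write $G_r(\zeta)=\sum_{k\geq0}r_k\zeta^k$. Then
$$\forall k\geq0\qquad E_\mu\big((y_k-r_k)^2\big)\ \longrightarrow\ 0\,.$$
\end{proposition}
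\begin{proof}
Fix a complex number $\zeta$ with $|\zeta|=1/2$, and put
$$\omega\,=\,e^{a(\zeta-1)}\,,\qquad g(u)\,=\,\zeta^{d_H(u,w^*)}\,.$$
The loci mutate independently, so that, for $u$ in the class $d$,
$$Mg(u)\,=\,(1-q+q\zeta)^{\ell-d}\Big(\zeta+\frac{q(1-\zeta)}{\kappa-1}\Big)^d\,.$$
This tends to $\omega\zeta^d$ for each fixed $d$, and its modulus is at most $(3/4)^d$ when $q\leq1/6$. Therefore $Mg=\omega g+o(1)$, uniformly on $\Al$. Consider now
$$D_\zeta\,=\,\av g-G_r(\zeta)\,=\,\sum_{k\geq0}(y_k-r_k)\,\zeta^k\,,$$
which is bounded uniformly in the population and in $\zeta$. Since $g(w^*)=1$, formula \eqref{linear} and the definition of $G_r$ give
\begin{align*}
LD_\zeta\,&=\,\omega\big(\av g+(\sigma-1)z\big)-\big(1+(\sigma-1)z\big)\av g+o(1)\\
&=\,-\big(1+(\sigma-1)r-\omega\big)D_\zeta+O(|z-r|)+o(1)\,.
\end{align*}
A jump changes $D_\zeta$ by at most $2/m$, the total rate is at most $\sigma m$, and $|\omega|\leq e^{-a/2}$. Thus
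\begin{align*}
L\big(|D_\zeta|^2\big)\,&\leq\,2\,\mathrm{Re}\big(\overline{D_\zeta}\,LD_\zeta\big)+\frac{4\sigma}m\\
&\leq\,-2(1-e^{-a/2})\,|D_\zeta|^2+O(|z-r|)+o(1)\,.
\end{align*}
The left--hand side has mean zero by \eqref{eq}, and $E_\mu(|z-r|)\to0$. It follows that $E_\mu(|D_\zeta|^2)\to0$. By Parseval's identity, the average of $E_\mu(|D_\zeta|^2)$ over the circle $|\zeta|=1/2$ is equal to
$$\sum_{k\geq0}4^{-k}E_\mu\big((y_k-r_k)^2\big)\,,$$
and it goes to $0$ by bounded convergence.
\end{proof}

\section{The neutral phase}\label{Neutral}
It remains to compare $p_1$ with $p_0$. We begin with a lemma which involves only the mutation matrix.

\begin{lemma}\label{green}
There exists a function $h:\Al\to[0,1]$ such that $h(w^*)=0$ and, uniformly over $u\neq w^*$,
$$h(u)\,=\,1-o(1)\,,\qquad
h(u)-Mh(u)\,=\,\big(1-e^{-a}+o(1)\big)\,\kappa^{-\ell}\,.$$
\end{lemma}
\begin{proof}
Let $\theta=1-\kappa q/(\kappa-1)$, so that $0<\theta\leq e^{-q}$. Under $M$, each letter is kept with probability $\theta$, and is otherwise redrawn uniformly in $\mathcal A$. Hence $M^n$ is given by the same formula as $M$, with $q$ replaced by
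$$q_n\,=\,\Big(1-\frac1\kappa\Big)(1-\theta^n)\,,\qquad\text{and we have}\qquad
\frac14\min(nq,1)\,\leq\,q_n\,\leq\,nq\,.$$
Define
$$g(u)\,=\,\sum_{0\leq n<\ell^2}M^n(u,w^*)\,.$$
Since $\ell\,\theta^{\ell^2}\to0$, all the entries of $M^{\ell^2}$ are $(1+o(1))\kappa^{-\ell}$. By telescoping,
\begin{equation}\label{poisson}
\forall u\in\Al\qquad Mg(u)-g(u)\,=\,(1+o(1))\,\kappa^{-\ell}-1_{\{u=w^*\}}\,.
\end{equation}
If $u\neq w^*$, then $M^n(u,w^*)\leq q_n(1-q_n)^{\ell-1}$, because $q_n/(\kappa-1)\leq1-q_n$. Separating the terms with $nq\leq1$ from the others, we obtain
$$\max_{u\neq w^*}g(u)\,\leq\,q\sum_{n\geq0}n\,e^{-n(\ell-1)q/4}+\ell^2e^{-(\ell-1)/4}\,.$$
This goes to $0$, since $q\to0$ and $(\ell-1)q\to a>0$. Consequently $Mg(w^*)=\beta g(w^*)+o(1)$, and \eqref{poisson} at $u=w^*$ shows that $g(w^*)\to1/(1-e^{-a})$. The function $h=1-g/g(w^*)$ has the required properties.
\end{proof}

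\begin{proposition}\label{neutral}
We have $p_1/p_0=\kappa^{-\ell}e^{o(m)}$.
\end{proposition}
\begin{proof}
Let $\cN=\{Z=0\}$, and let $f$ be a function with values in $[0,1]$ which vanishes outside $\cN$. On $\{Z\geq2\}$, we have $Lf=0$. On $\{Z=1\}$, the quantity $Lf$ is $\gamma$ times an average of values of $f$ on $\cN$, and $\gamma=1+o(1)$ by \eqref{rates}. The identity \eqref{eq} therefore yields
\begin{equation}\label{boundary}
\frac{p_1}2\,\min_{\cN}f\,\leq\,E_\mu\big(-Lf\cdot1_{\cN}\big)\,\leq\,2p_1\,.
\end{equation}
We use this for two choices of $f$, keeping in mind that all the fitnesses in a population of $\cN$ are equal to $1$.

\medskip\noindent
$\bullet$ Take $f=\av h\,1_{\cN}$. We have $f\leq\av h$ everywhere, with equality on $\cN$. So, by \eqref{linear}, we have on $\cN$
$$-Lf\,\geq\,-L\av h\,=\,\av{h-Mh}\,\geq\,\frac{1-e^{-a}}2\,\kappa^{-\ell}\,.$$
The second inequality of \eqref{boundary} gives $p_1\geq\frac14(1-e^{-a})\,\kappa^{-\ell}p_0$.

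\medskip\noindent
$\bullet$ Take $f(x)=h(x(1))\cdots h(x(m))$, which vanishes outside $\cN$ because $h(w^*)=0$. For $x\in\cN$ and any $j,u$, we have $f(x(j\leftarrow u))=f(x)h(u)/h(x(j))$. Together with Jensen's inequality $\av{1/h}\geq1/\av h$, this gives on $\cN$
$$-Lf\,=\,mf\,\Big(1-\av{Mh}\av{1/h}\Big)\,\leq\,
mf\,\frac{\av{h-Mh}}{\av h}\,\leq\,m\,\kappa^{-\ell}\,.$$
Moreover $\min_{\cN}f=(1-o(1))^m=e^{o(m)}$. The first inequality of \eqref{boundary} gives $p_1\leq e^{o(m)}\kappa^{-\ell}p_0$.
\end{proof}

\section{Synthesis}\label{Synthesis}
Corollary~\ref{present} and proposition~\ref{neutral} together imply that
\begin{equation}\label{odds}
\frac1m\ln\frac{\mu(Z\geq1)}{\mu(Z=0)}\,=\,\phi(a)-\frac\ell m\ln\kappa+o(1)\,.
\end{equation}
We distinguish three cases.

\medskip\noindent
$\bullet$ If $\alpha\phi(a)>\ln\kappa$, then $a<\ln\sigma$ and the right--hand side of \eqref{odds} has a positive limit. Thus $\mu(Z\geq1)\to1$, and $z\to\rho^*_0$ in probability by corollary~\ref{present}.

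\medskip\noindent
$\bullet$ If $\alpha\phi(a)<\ln\kappa$ and $a<\ln\sigma$, then $\phi(a)>0$, so $\alpha$ is finite. The right--hand side of \eqref{odds} has a negative limit, equal to $-\infty$ when $\alpha=0$. Thus $\mu(Z=0)\to1$, and $z\to0$ in probability.

\medskip\noindent
$\bullet$ If $a\geq\ln\sigma$, then $\rho=0$. Corollary~\ref{present} shows that $z\to0$ in probability, whatever the value of $\alpha\in[0,+\infty]$.

\medskip\noindent
We now apply proposition~\ref{classes}, with $r=\rho^*_0$ in the first case and $r=0$ in the other two. By section~\ref{Distribution}, the coefficients $r_k$ are equal to $\rho^*_k$ if $\alpha\phi(a)>\ln\kappa$, and to $0$ if $\alpha\phi(a)<\ln\kappa$. Since $N^K/m=y_0+\cdots+y_K$, we obtain
$$E_\mu\bigg(\Big(\frac{N^K}m-(r_0+\cdots+r_K)\Big)^2\bigg)\ \longrightarrow\ 0\,.$$
Under $\mu$, the mean of $N^K/m$ therefore tends to $r_0+\cdots+r_K$ and its variance tends to $0$. This mean and this variance are the limits as $t\to\infty$ which appear in theorem~\ref{main}, and the proof is complete.\hfill$\square$

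\end{document}
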